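\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\Dt}{{\Delta t}}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Oh}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cU}{\mathcal U}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\tn}[1]{{|\!|\!|}#1{|\!|\!|}}
\newcommand{\jb}[1]{\langle#1\rangle}
\DeclareMathOperator{\Div}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}
\title[Operator splitting for the Boltzmann equation]
{Operator splitting for the Boltzmann equation in the fluid regime}
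\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the time step error made by splitting the hard sphere
Boltzmann equation into free transport and collisions, with no relation
between the step $\Dt$ and the Knudsen number $\eps$. As long as the
underlying Euler flow is smooth, the Godunov error is $\Oh(\Dt)$ and the
Strang error is $\Oh(\Dt^2/(\eps+\Dt))$. The latter rate is exact. For
local Maxwellian data, Strang splitting acts on the hydrodynamic fields
by replacing the Green--Kubo integrals for viscosity and heat
conductivity with their trapezoidal sums, up to a remainder $\Oh(\Dt^2)$
that is uniform in $\eps$.
\end{abstract}

\maketitle

\section{Introduction}

The Boltzmann equation
\begin{equation}\label{eq:boltz}
  f_t+v\cdot\nabla_x f=\frac1\eps Q(f,f),\qquad f|_{t=0}=f_0,
\end{equation}
couples two mechanisms, each well understood on its own. Free transport
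is solved by a formula. Collisions act at each point $x$ separately, and
drive $f$ to a Maxwellian on the time scale of the Knudsen number
$\eps$. Transport pushes the gas away from local equilibrium, collisions
pull it back, and the small imbalance that remains is observed as
viscosity and heat conduction. As $\eps\to0$, density, velocity and
temperature are governed by the compressible Euler equations. For smooth
flows this limit is justified in
\cite{Nishida,Caflisch,Lachowicz,GJJ}, among other works.

Many numerical methods for \eqref{eq:boltz}, including Bird's direct
simulation Monte Carlo method \cite{Bird}, begin by separating the two
mechanisms; see the survey \cite{DP}. Write $Af=-v\cdot\nabla_xf$ and
$B(f)=Q(f,f)/\eps$, and let $\Phi_A$, $\Phi_B$ be the corresponding
flows. Godunov and Strang splitting approximate $f(t_n)$, $t_n=n\Dt$, by
\begin{align}
  f^n&=\big(\Phi_B(\Dt)\Phi_A(\Dt)\big)^nf_0,\label{eq:god}\\
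  f^n&=\big(\Phi_A(\Dt/2)\Phi_B(\Dt)\Phi_A(\Dt/2)\big)^nf_0,
  \label{eq:str}
\end{align}
respectively. In both formulas $A$ and $B$ may be interchanged, so there
are four methods in all.

For fixed $\eps$, Desvillettes and Mischler \cite{DM} proved convergence
of splitting to renormalized solutions, and the order of accuracy was
analyzed by Ohwada \cite{Ohwada} and by Bobylev and Ohwada \cite{BO}.
The classical error constants contain negative powers of $\eps$, so they
give no information when $\eps$ is comparable with $\Dt$ or smaller.
About the dependence on $\eps$ there are two long-standing predictions.
The first, which goes back to Jin's study of stiff relaxation
\cite{Jin}, is that Strang splitting drops to first order as $\eps\to0$.
The second is that the time step acts as additional viscosity and heat
conductivity. Hadjiconstantinou \cite{Hadji} derived this formally from
the Green--Kubo formulas, and Garcia and Wagner \cite{GW} measured the
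effect in simulations. Error estimates uniform in $\eps$ have been proved
for simpler models and other discretizations, for instance by Filbet and
Rambaud \cite{FR} for a $2\times2$ relaxation system and by Hu and Shu
\cite{HS} for a linear one. Hu and Shu conjecture that their multistep
schemes obey such estimates for nonlinear kinetic equations as well, and
describe a proof as out of reach. For the splitting of \eqref{eq:boltz}
we know of no published uniform error estimate, and of no proof of either
prediction.

Here we prove both predictions for hard spheres on the torus. The method
rests on two ideas that Holden, Karlsen, Risebro and Tao \cite{HKRT}
introduced for the KdV equation. One is to give each operator its own
time variable, so that the error is driven by a commutator. The other is
a bootstrap in which a bound in a weak norm controls the strong norms,
and these in turn improve the weak bound. In our setting the commutator
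has size $1/\eps$, but its large part carries no mass, momentum or energy
and is therefore damped by collisions. The bootstrap keeps the
approximation within $\Oh(\eps+\Dt)$ of the Euler flow and its initial
layer. The linear estimates use Caflisch's decomposition
\cite{Caflisch}, in polynomially weighted spaces as in
\cite{GMM,DuanLi}, and a block diagonal treatment of derivatives in the
spirit of \cite{Yong}.

Let $f_0\ge0$ be smooth in $x$, with finite velocity moments and no
vacuum. It may be large and far from equilibrium. Let the Euler flow with
the same density, velocity and temperature be smooth on $[0,T]$. We show
in Theorem \ref{thm:godunov} that, if $\eps+\Dt$ is small,
\[
  \norm{f^n-f(t_n)}\le K\Dt,\qquad t_n\le T,
\]
in weighted Sobolev norms of any order, where $K$ is independent of
$\eps$ and $\Dt$. For Strang splitting, Theorem \ref{thm:strang} gives
\[
  \norm{f^n-f(t_n)}\le K\frac{\Dt^2}{\eps+\Dt},\qquad t_n\le T.
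\]

Our main result, Theorem \ref{thm:main}, identifies the Strang error when
$f_0$ is a local Maxwellian. If $U[f]$ denotes the densities of mass,
momentum and energy, then
\[
  \norm{U[f^n]-U[f(t_n)]-\cU(t_n)}_{H^k}\le K\Dt^2 ,
\]
again uniformly in $\eps$. Here $\cU$ is the linear response of the Euler
flow to a change of the viscosity from its Green--Kubo value to the
corresponding trapezoidal sum,
\begin{equation}\label{eq:GK}
  \int_0^\infty C(t)\,dt\quad\longrightarrow\quad
  \Dt\Big(\frac12C(0)+\sum_{j\ge1}C(j\Dt)\Big),
\end{equation}
where $C$ is the stress autocorrelation function, together with the same
change of the heat conductivity. It follows that the rate
$\Dt^2/(\eps+\Dt)$ is attained, for every ratio $\Dt/\eps$, by every flow
with shear or a temperature gradient.

The results concern the exact flows $\Phi_A$ and $\Phi_B$. We do not
treat discretization in $x$ and $v$, sampling errors, boundaries or
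shocks.

Section \ref{sec:split} sets up the two time variables, illustrates the
mechanism on a scalar ordinary differential equation, and then proves
stability and first order convergence for \eqref{eq:boltz}. Section
\ref{sec:strang} is devoted to Strang splitting.

\section{Operator splitting}\label{sec:split}

Let $x\in\T^3=\R^3/\mathbb Z^3$ and $v\in\R^3$. We use the symmetric form
of the hard sphere collision operator,
\begin{gather*}
  Q(f,g)=Q^+(f,g)-\tfrac12\big(\nu[f]g+\nu[g]f\big),\qquad
  \nu[f]=\int\abs{v-v_*}f(v_*)\,dv_*,\\
  Q^+(f,g)=\iint\abs{v-v_*}f(v')g(v_*')\,d\omega\,dv_*,\qquad
  v',v_*'=\frac{v+v_*}2\pm\frac{\abs{v-v_*}}2\omega,
\end{gather*}
where $d\omega$ is the uniform probability measure on the unit sphere.
Set
\[
  U[f]=\int\big(1,v,\tfrac12\abs v^2\big)f\,dv .
\]
We call $f$ \emph{microscopic} if $U[f]=0$. Every $Q(f,g)$ is
microscopic. The Maxwellian with moments
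$U=(\rho,\rho u,\frac12\rho(\abs u^2+3\theta))$ is
\[
  \cM(U)=\rho(2\pi\theta)^{-3/2}e^{-\abs{v-u}^2/(2\theta)} .
\]
It satisfies $Q(\cM,\cM)=0$, and hence $Q(\cM(U),\cM'(U)\cU)=0$ for all
$\cU\in\R^5$.

With $\jb v=(1+\abs v^2)^{1/2}$ and $\partial=\partial_x$, let $X^{k,m}$
be the space with norm
\[
  \norm f_{k,m}=\sum_{\abs\beta\le k}\int\jb v^m
  \norm{\partial^\beta f(\cdot,v)}_{L^2(\T^3)}dv .
\]
By Sobolev embedding, $X^\infty=\bigcap_{k,m}X^{k,m}$ consists of the
functions that are smooth in $x$ with values in every
$L^1_m=L^1(\jb v^mdv)$. The group $\Phi_A(t)f=f(x-tv,v)$ is isometric on
$X^{k,m}$, and $A$ maps $X^{k+1,m+1}$ boundedly into $X^{k,m}$.

We assume the following throughout.
\begin{itemize}
\item[(\textbf H)] $f_0\in X^\infty$ is nonnegative, with positive
density at every $x$. The Euler equations
$U_t+\Div\cF(U)=0$, where $\cF(U)=U[v\cM(U)]$, have a smooth solution on
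$[0,T]\times\T^3$ with $U(0)=U[f_0]$ and $\rho,\theta>0$.
\end{itemize}
The second sentence always holds for some $T>0$, see \cite{Majda}. Put
\[
  M(t)=\cM(U(t)),\qquad L(t)=2Q(M(t),\cdot),\qquad \Xi=M_t-AM .
\]
The Euler equations say precisely that $\Xi$ is microscopic. Also put
\[
  \delta=\eps+\Dt,\qquad \eta=\Dt^2/\delta .
\]

Positive constants $K$ and $c$ may depend on $f_0$, $T$ and the indices
$k,m$, but never on $\eps$ or $\Dt$. A subscript marks an additional
dependence. We write $g=\Oh(a)$ if, for each $k$ and $m$, we have
$\norm g_{k,m}\le Ka$ once $\delta$ is below a threshold depending on
$f_0,T,k,m$. Each such statement will use earlier ones for finitely many
indices only.

We shall need the bootstrap principle \cite[Prop.~1.21]{Tao} in the
following form.

\begin{lemma}\label{lem:boot}
Let $\phi$ be continuous on $[0,s_*]$, with $\phi(0)\le\alpha$ for some
$\alpha>0$. Suppose that, for every $s_1\le s_*$, the bound
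$\phi\le\alpha$ on $[0,s_1]$ implies $\phi\le\alpha/2$ on $[0,s_1]$. Then
$\phi\le\alpha/2$ on $[0,s_*]$.
\end{lemma}

\subsection{Doubling the time variable}\label{sub:double}

Let $t$ be the transport time and $\tau$ the collision time. Along a
nondecreasing path $s\mapsto(t(s),\tau(s))$ in $[0,T]^2$ that starts at
the origin, consider
\begin{equation}\label{eq:path}
  dg=Ag\,dt+B(g)\,d\tau,\qquad g|_{s=0}=f_0 .
\end{equation}
On the diagonal $t=\tau$ this is \eqref{eq:boltz}. Each of the four
splitting methods corresponds to a \emph{staircase}, in which horizontal
(transport) and vertical (collision) segments alternate. All segments
have length $\Dt$, except possibly the first and the last. We denote the
solution on a staircase by $f_\Dt$; it equals $f^n$ at $(t_n,t_n)$. On
the diagonal we use the convention $\Dt=0$.

In all cases $r=t-\tau$ satisfies $\abs r\le\Dt$. Primes will indicate
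evaluation at $s'$. For $c>0$ we have
\begin{equation}\label{eq:int}
  \int_0^se^{-c(\tau-\tau')/\eps}dt'+\int_0^se^{-c\tau'/\eps}dt'
  +\int_0^st'e^{-c\tau'/\eps}\frac{d\tau'}\eps\le K_c\,\delta .
\end{equation}
Indeed, the heights of the horizontal segments are $\Dt$ apart,
$\Dt\sum_{j\ge0}e^{-cj\Dt/\eps}\le\Dt+\eps/c$, and $t'\le\tau'+\Dt$.

In \cite{HKRT} the approximate solution is extended to two time
variables. Here it is more convenient to extend the exact solution $f$,
by setting
\[
  V(t,\tau)=\Phi_A(t-\tau)f(\tau).
\]
Then $V_t=AV$ and $V_\tau=B(V)+F$, with the forcing term
\begin{equation}\label{eq:F}
  F=\Phi_A(r)B(f(\tau))-B(V).
\end{equation}
It vanishes on the diagonal and, as in \cite{HKRT}, it is driven by a
commutator:
\[
  F_t-AF=[A,B](V),\qquad [A,B](g)=AB(g)-\frac2\eps Q(g,Ag).
\]
The error $w=f_\Dt-V$ equals $f^n-f(t_n)$ at $(t_n,t_n)$, and along the
staircase it satisfies
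\begin{equation}\label{eq:w}
  dw=Aw\,dt+\frac1\eps Q(f_\Dt+V,w)\,d\tau-F\,d\tau,\qquad w(0)=0 .
\end{equation}

\subsection{An ordinary differential equation}\label{sub:ode}

Consider the scalar model
\[
  dy=-dt-\frac\ell\eps\,y\,d\tau,\qquad \ell>0 .
\]
One may think of $y$ as a stress that is created by transport at unit
rate and relaxed by collisions. On the diagonal, $y$ tends to
$-\eps/\ell$. On a staircase it tends to a periodic regime, with the
value $-\Dt/(1-e^{-\ell\Dt/\eps})$ at the end of each horizontal segment.
At the midpoint of such a segment the value is therefore
$-\eps/\ell-\Lambda(\ell)$, where
\begin{equation}\label{eq:Lambda}
  \Lambda(\ell)=\frac\Dt2\coth\frac{\ell\Dt}{2\eps}-\frac\eps\ell
  =\Dt\Big(\frac12+\sum_{j\ge1}e^{-\ell j\Dt/\eps}\Big)
  -\int_0^\infty e^{-\ell t/\eps}dt .
\end{equation}
Since $\coth a-1/a$ is comparable with $\min\{1,a\}$ for $a>0$, we have,
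for any $\ell_0>0$,
\begin{equation}\label{eq:Lambdabd}
  c_{\ell_0}\eta\le\Lambda(\ell)\le K(1+\ell)\eta,\qquad \ell\ge\ell_0 .
\end{equation}

The analogue of the error $w$ is $z=y+\eps/\ell+r$. It is constant on
horizontal segments, and on vertical ones
\begin{equation}\label{eq:zode}
  \eps z_\tau=-\ell(z-r).
\end{equation}
For Strang splitting $r=0$ at the midpoints of the horizontal segments.
Thus the periodic solution of \eqref{eq:zode} equals $-\Lambda(\ell)$ on
these segments. For the Boltzmann equation, $\ell$ will be replaced by
the linearized collision operator.

\subsection{The linearized equation}

Write $2Q(b,g)=-\nu[b]g+J_bg$, where $J_bg=2Q^+(b,g)-\nu[g]b$. The second
estimate in the next lemma is a form of Povzner's inequality,
cf.~\cite{GMM}.

\begin{lemma}\label{lem:Q}
Let $k,m\ge2$. Then
\begin{equation}\label{eq:bil}
\begin{aligned}
  \norm{Q(f,g)}_{k,m}\le K\big(&\norm f_{k,m+1}\norm g_{2,0}
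  +\norm f_{k,0}\norm g_{2,m+1}\\
  &+\norm g_{k,m+1}\norm f_{2,0}+\norm g_{k,0}\norm f_{2,m+1}\big).
\end{aligned}
\end{equation}
Moreover, with an absolute constant $K_*$,
\begin{equation}\label{eq:povz}
  \norm{J_bg}_{0,m}\le\frac{K_*}m\norm b_{2,0}\norm g_{0,m+1}
  +K\norm b_{2,m+1}\norm g_{0,1}.
\end{equation}
\end{lemma}

\begin{proof}
Take norms in $x$ under the integral signs, and in $Q^+$ exchange pre-
and post-collisional velocities. Then \eqref{eq:bil} follows from
\[
  \norm{ab}_{H^k}\le K\big(\norm a_{H^k}\norm b_{H^2}
  +\norm a_{H^2}\norm b_{H^k}\big)
\]
and $\abs{v-v_*}(\jb v^m+\jb{v'}^m)\le K(\jb v^{m+1}+\jb{v_*}^{m+1})$.

For \eqref{eq:povz}, let $\Theta=\jb v^2+\jb{v_*}^2$. We have
$\jb{v'}^2=\frac12\Theta(1+\vartheta\zeta)$, where $\vartheta\in[0,1]$
does not depend on $\omega$, and $\zeta$ is uniformly distributed on
$[-1,1]$. By convexity the average of $\jb{v'}^m$ is largest when
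$\vartheta=1$. Hence
\[
  \abs{v-v_*}\int\jb{v'}^md\omega\le\frac2{m+2}\abs{v-v_*}\Theta^{m/2}
  \le\frac4{m+2}\jb{v_*}^{m+1}+K\jb v^{m+1}.
\]
Integrating against
$\norm{b(\cdot,v)}_{L^\infty}\norm{g(\cdot,v_*)}_{L^2}$ and using
$H^2\subset L^\infty$ gives the bound for $Q^+$. For $\nu[g]b$ use
$\abs{v-v_*}\le\jb v\jb{v_*}$.
\end{proof}

We call a family $b=b(s)$ \emph{admissible} if it is bounded in every
$X^{k,m}$ and $\nu[b]\ge c_0\jb v$ for some $c_0>0$. The family $M(t)$ is
admissible.

\begin{lemma}\label{lem:weight}
Let $b$ be admissible. There is an $m_0\ge2$ such that, for $k\ge2$ and
$m\ge m_0$, the space $X^{k,m}$ has an equivalent norm $\tn\cdot$ in
which solutions of
\[
  dw=Aw\,dt+\frac1\eps\big(-\nu[b]w+J_bw\big)d\tau+q\,ds
\]
satisfy
\begin{equation}\label{eq:weight}
  d\tn w\le\frac1\eps\big(-c\norm w_{k,m+1}+K\norm w_{k,1}\big)d\tau
  +K\norm q_{k,m}ds .
\end{equation}
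If $J_bw$ is replaced by $J_b(\mathbf 1_{\abs v>\varrho}w)$ with
$\varrho$ large, then \eqref{eq:weight} holds without the term
$K\norm w_{k,1}$. Both statements remain true if $Aw\,dt$ is omitted.
\end{lemma}

\begin{proof}
Choose $m_0$ so that $K_*\norm b_{2,0}/m_0\le c_0/2$. Apply
$\partial^\beta$ to the equation and, for fixed $v$, differentiate
$\norm{\partial^\beta w(\cdot,v)}_{L^2}$. The transport term does not
contribute. Multiply by $\jb v^m$ and integrate in $v$. We use
\eqref{eq:povz} when all derivatives fall on $w$, and estimate the
derivatives of $b$ in $L^\infty_x$ otherwise. This gives
\begin{multline*}
  d\norm{\partial^\beta w}_{0,m}\le\frac1\eps\Big(
  -\frac{c_0}2\norm{\partial^\beta w}_{0,m+1}
  +K\norm{\partial^\beta w}_{0,1}\\
  +K\sum_{\gamma<\beta}\norm{\partial^\gamma w}_{0,m+1}\Big)d\tau
  +\norm{\partial^\beta q}_{0,m}ds .
\end{multline*}
Take $\tn w=\sum_{\abs\beta\le k}\kappa^{\abs\beta}
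\norm{\partial^\beta w}_{0,m}$, with $\kappa>0$ so small that the sums
over $\gamma$ are absorbed. For the second statement use
$\norm{\mathbf 1_{\abs v>\varrho}w}_{k,1}\le\varrho^{-m}\norm w_{k,m+1}$.
\end{proof}

Next we recall some classical facts from \cite[Ch.~7]{CIP}, transferred
to a general Maxwellian by scaling. For fixed $(t,x)$ the operator
\[
  \cL=-M^{-1/2}LM^{1/2}=\nu-\cK,\qquad \nu=\nu[M],\quad
  \cK=M^{-1/2}J_MM^{1/2},
\]
is self-adjoint on $L^2(dv)$ and commutes with rotations about $u$. Its
kernel is spanned by $(1,v,\abs v^2)\sqrt M$. If $P$ is the orthogonal
projection onto the kernel and $P^\perp=1-P$, then
\begin{equation}\label{eq:gap}
  (\cL g,g)_{L^2(dv)}\ge c\int\jb v\,|P^\perp g|^2dv .
\end{equation}
The integral kernel of $\cK$ is
\[
  \frac{c_1\rho}{\sqrt\theta\abs{v-v_*}}
  e^{-(\abs{v-v_*}^2+a^2)/(8\theta)}
  -\frac{c_2\rho\abs{v-v_*}}{\theta^{3/2}}
  e^{-(\abs{v-u}^2+\abs{v_*-u}^2)/(4\theta)},
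\]
where $a=(v+v_*-2u)\cdot(v-v_*)/\abs{v-v_*}$ and $c_1,c_2$ are absolute
constants. Since $\nabla_ua$ is bounded and independent of $u$, this
kernel and each of its derivatives in $x$ are dominated by
$K\abs{v-v_*}^{-1}e^{-c\abs{v-v_*}^2}$. As a function of $v-v_*$, the
majorant belongs to $L^1\cap L^2$. Consequently, if $\norm\cdot_k$
denotes the norm of $H^k_xL^2_v$, the operators $\partial^\beta\cK$
are bounded on $L^2_{x,v}$, and
\begin{equation}\label{eq:K}
  \norm{\cK g}_k\le K\norm g_{k,0}.
\end{equation}

Let $S(s,s')$ and $S_0(s,s')$ be the solution operators of
\[
  dw=Aw\,dt+\frac1\eps L(t)w\,d\tau\qquad\text{and}\qquad
  dw=\frac1\eps L(t)w\,d\tau,
\]
respectively. Note that $S_0$ preserves $U[w]$.

\begin{lemma}\label{lem:S}
Let $k\ge2$ and $m\ge m_0$, with $m_0$ corresponding to $b=M$. Along any
nondecreasing path,
\begin{align}
  \norm{S(s,s')w}_{k,m}&\le K\norm w_{k,m},\label{eq:S}\\
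  \norm{S_0(s,s')w}_{k,m}&\le Ke^{-c(\tau-\tau')/\eps}\norm w_{k,m}
  \quad\text{if $w$ is microscopic.}\label{eq:S0}
\end{align}
In particular, $e^{\sigma L(t)}$ decays exponentially in $\sigma$ on
microscopic functions.
\end{lemma}

\begin{proof}
Let $\chi=\mathbf 1_{\abs v\le\varrho}$, with $\varrho$ as in Lemma
\ref{lem:weight}. We write the solution as $w_1+\sqrt Mg$, where $w_1=w$
and $g=0$ at $s'$, and
\begin{align*}
  dw_1&=Aw_1dt+\frac1\eps\big(-\nu w_1+J_M((1-\chi)w_1)\big)d\tau
  -g\,(\partial_t-A)\sqrt M\,dt,\\
  dg&=Ag\,dt+\frac1\eps\big(-\cL g+\cK(\chi M^{-1/2}w_1)\big)d\tau .
\end{align*}
This system is solved by iteration on short intervals. One integrates
$A$ and $-\nu$ along characteristics. The remaining operators are bounded
on $X^{k,m}\times H^k_xL^2_v$, except for $J_M(1-\chi)$, which is
dominated by a fraction of the dissipation due to $\nu$, as in the
preceding proof. Uniqueness of the sum follows from \eqref{eq:weight}. By
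density it suffices to treat $w\in X^\infty$.

Since $\sqrt M$ and its derivatives decay like Gaussians, Lemma
\ref{lem:weight} gives
\begin{equation}\label{eq:w1}
  d\tn{w_1}\le-\frac c\eps\norm{w_1}_{k,m+1}d\tau+K\norm g_k\,dt .
\end{equation}

To estimate $g$ we use derivatives that commute with $P$, namely
\[
  D^\beta=P\partial^\beta P+P^\perp\partial^\beta P^\perp
  =\partial^\beta+(P-P^\perp)[\partial^\beta,P].
\]
We have $D^\beta-\partial^\beta=\sum_{\gamma<\beta}T_{\beta\gamma}
\partial^\gamma$, where $T_{\beta\gamma}$ are integral operators in $v$
with Schwartz kernels that depend smoothly on $(t,x)$. Therefore
\[
  E=\Big(\sum_{\abs\beta\le k}\kappa^{\abs\beta}
  \norm{D^\beta g}_0^2\Big)^{1/2}
\]
is equivalent to $\norm g_k$ for each $\kappa>0$, and
$\norm{[\partial_t-A,D^\beta]g}_0\le K\norm g_k$.

Write $g^\perp=P^\perp g$ and $\norm g_\nu=\|\jb v^{1/2}g\|_0$. In the
inner product of $L^2_{x,v}$,
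\begin{align*}
  (D^\beta\cL g,D^\beta g)
  &=(\cL\partial^\beta g^\perp,\partial^\beta g^\perp)
  +([\partial^\beta,\cL]g^\perp,P^\perp\partial^\beta g^\perp)\\
  &\ge c\,\|\partial^\beta g^\perp\|_\nu^2
  -K\sum_{\gamma<\beta}\|\partial^\gamma g^\perp\|_\nu^2 .
\end{align*}
Here we used \eqref{eq:gap}, the bound
$\abs{\partial^\gamma\nu}\le K\jb v$, and the fact that
$P\partial^\beta g^\perp=[P,\partial^\beta]g^\perp$ is of lower order.
Choosing $\kappa$ small and using \eqref{eq:K}, we obtain
\begin{equation}\label{eq:g}
  E\,dE\le KE^2dt+\frac1\eps\big(-c\|g^\perp\|_k^2
  +KE\norm{w_1}_{k,0}\big)d\tau .
\end{equation}
By \eqref{eq:w1} and \eqref{eq:g}, if $N$ is a large constant then
$\mathcal N=E+N\tn{w_1}$ satisfies $d\mathcal N\le K\mathcal N\,dt$. This
proves \eqref{eq:S}.

For $S_0$ we omit $A$ everywhere, and \eqref{eq:w1}, \eqref{eq:g} still
hold. If $w$ is microscopic, then $U[\sqrt Mg]=-U[w_1]$, so that
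$\norm{Pg}_k\le K\norm{w_1}_{k,2}$. Hence
\[
  \|g^\perp\|_k^2\ge\norm g_k^2-2\norm g_k\norm{Pg}_k
  \ge cE^2-KE\norm{w_1}_{k,2}.
\]
For large $N$ we now get
$d\mathcal N\le K\mathcal N\,dt-c\,\mathcal N\,d\tau/\eps$, which is
\eqref{eq:S0}.
\end{proof}

\subsection{The collision step}

We use the following known results on the spatially homogeneous equation
$h_\sigma=Q(h,h)$. Suppose that $h(0)\ge0$ has positive mass and lies in
every $L^1_m$. Then there is a unique nonnegative global solution that
conserves $U[h]$, and each of its $L^1_m$ norms is bounded for all time in
terms of the initial moments \cite{Elmroth,MW}. By the theorem of Lu and
Mouhot \cite[Sec.~1]{LM},
\begin{equation}\label{eq:LM}
  \norm{h(\sigma)-\cM(U[h(0)])}_{L^1_2}\le Ke^{-c\sigma},
\end{equation}
with $K$ and $c$ uniform when $(\rho,u,\theta)$ ranges over a compact
subset of $(0,\infty)\times\R^3\times(0,\infty)$. We need the same decay
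for derivatives in $x$.

\begin{lemma}\label{lem:layer}
Let $h_0\in X^\infty$ be nonnegative with positive density, and let $h$
solve $h_\sigma=Q(h,h)$, $h(0)=h_0$, for each $x$. Then
$h\in C^1([0,\infty);X^\infty)$ is admissible, and
$I=h-\cM(U[h_0])$ satisfies $\norm{I(\sigma)}_{k,m}\le Ke^{-c\sigma}$
for all $k,m$. Here the constants depend on $h_0$.
\end{lemma}

\begin{proof}
Write $\abs\cdot_m$ for the $L^1_m$ norm and $M_0=\cM(U[h_0])$.
Interpolating \eqref{eq:LM} with the moment bounds gives
$\abs{I(\sigma,x)}_m\le Ke^{-c\sigma}$, uniformly in $x$. Moreover
\[
  \rho^2\big(\abs{v-u}^2+3\theta\big)^2
  =\Big(\int\abs{v-v_*}^2h\,dv_*\Big)^2
  \le\nu[h]\int\abs{v-v_*}^3h\,dv_*\le K\nu[h]\jb v^3,
\]
so $\nu[h]\ge c\jb v$.

We now apply Lemmas \ref{lem:weight} and \ref{lem:S} to functions of $v$
alone, with $x$ as a parameter, $\eps=1$ and a vertical path. The
constants are uniform in $x$. The difference $h(x)-h(x')$ solves the
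linear equation with $b=\frac12(h(x)+h(x'))$. By \eqref{eq:weight} and
Gronwall's inequality, $h$ is Lipschitz continuous in $x$ with values in
every $L^1_m$, locally uniformly in $\sigma$. Applying the same estimate
to successive difference quotients shows in the usual way that $h$ is
smooth in $x$. The loss of one weight in the bilinear source terms is
harmless, since all weights are available.

We prove the decay of $y=\partial^\beta I$ by induction on $\abs\beta$.
The function $y$ is microscopic. For $\beta\ne0$ it solves
\[
  y_\sigma=2Q(h,y)+q=2Q(M_0,y)+2Q(I,y)+q,
\]
where $q$ is a linear combination of the terms
$Q(\partial^{\beta-\gamma}M_0,\partial^\gamma I)$ with $\gamma<\beta$ and
$Q(\partial^{\beta-\gamma}I,\partial^\gamma I)$ with $0<\gamma<\beta$. By
the induction hypothesis $q$ decays exponentially in every $L^1_m$. For
large $m$, the first form of the equation with \eqref{eq:weight}, and the
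second with \eqref{eq:S0}, give
\begin{align*}
  \abs{y(\sigma)}_m&\le Ke^{-c\sigma}
  +K\int_0^\sigma e^{-c(\sigma-\sigma')}\abs{y(\sigma')}_1d\sigma',\\
  \abs{y(\sigma)}_{m-1}&\le Ke^{-c\sigma}
  +K\int_0^\sigma e^{-c(\sigma-\sigma')}e^{-c\sigma'}
  \abs{y(\sigma')}_md\sigma'.
\end{align*}
Thus $Y(\sigma)=\sup_{\sigma'\le\sigma}e^{c\sigma'/2}\abs{y(\sigma')}_m$
satisfies $Y\le K+K\int_0^\sigma e^{-c\sigma'}Y\,d\sigma'$, and is
bounded. Finally, $\norm I_{k,m}\le
K\sum_{\abs\beta\le k+2}\sup_x|\partial^\beta I|_m$, because
$W^{2,1}(\T^3)\subset L^2(\T^3)$.
\end{proof}

\subsection{The Boltzmann equation}

From now on $h$ and the initial layer $I$ correspond to $h_0=f_0$. We
define
\[
  \bar f(t,\tau)=M(t)+I(\tau/\eps)=h(\tau/\eps)+M(t)-M(0).
\]
For small $\delta$ this family is admissible along our paths. To see
this, use the second expression when $t$ is below a small fixed $t_*$.
When $t\ge t_*$ use the first, noting that then
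$\tau/\eps\ge t_*/(2\delta)$. We fix $m_0$ so that Lemma \ref{lem:weight}
applies to both $M$ and $\bar f$.

The following stability estimate will be used in all later steps. It
shows that a microscopic source has a smaller effect than a general one,
at the price of one derivative.

\begin{lemma}\label{lem:stab}
Let $k\ge2$ and $m>m_0$. On a staircase or on the diagonal, let
$w\in C([0,s_1];X^{k+1,m+1})$ satisfy $w(0)=0$ and
\[
  dw=Aw\,dt+\frac1\eps\big(2Q(\bar f,w)+p\big)d\tau
  +q\,ds+q_1dt+\frac1\eps q_2\,d\tau .
\]
Assume that $p$, $q_1$, $q_2$ are microscopic, and that
\begin{gather*}
  \norm p_{k,j}\le a\delta\norm w_{k,j+1},\qquad j=m-1,m,\\
  \int_0^{s_1}\norm q_{k,m}ds+\delta\sup\norm{q_1}_{k+1,m}
  +\sup\norm{q_2}_{k+1,m}\le\cE .
\end{gather*}
If $\delta$ is small, depending on $a$, then
$\norm w_{k,m}\le K_a\cE$ on $[0,s_1]$.
\end{lemma}

\begin{proof}
Let $W(s)=\sup_{s'\le s}\norm{w(s')}_{k,m}$. Apply Lemma \ref{lem:weight}
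with $b=\bar f$. For small $a\delta$ the term $p$ is absorbed by the
dissipation. Integrating, and using \eqref{eq:int} for $q_1$, we find
\begin{equation}\label{eq:up}
  W(s)\le K\sup_{s'\le s}\norm{w(s')}_{k,1}+K\cE .
\end{equation}

Next write $2Q(\bar f,w)=Lw+2Q(I,w)$ and use Duhamel's formula with $S$
in $X^{k,m-1}$. By \eqref{eq:S} and \eqref{eq:bil}, the terms $q$ and
$2Q(I,w)$ contribute at most
\[
  K\cE+K\int_0^se^{-c\tau'/\eps}W(s')\frac{d\tau'}\eps .
\]
To treat $q_1$ and $q_2$, introduce
\[
  Z(s)=\int_0^sS_0(s,s')\Big(q_1\,dt'+\frac1\eps q_2\,d\tau'\Big).
\]
By \eqref{eq:S0} and \eqref{eq:int}, $\norm Z_{k+1,m}\le K\cE$. The
contribution of $q_1$ and $q_2$ to $w$ equals
$Z+\int_0^sS(s,s')AZ\,dt'$, and is thus at most $K\cE$.

It remains to consider $p$. If $\Dt\le\eps$, then $\delta/\eps\le2$, and
$p$ contributes at most $Ka\int_0^sW\,d\tau'$. Suppose that $\Dt>\eps$.
On a vertical segment $S=S_0$. By \eqref{eq:S0} and \eqref{eq:S}, a
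vertical segment, or part of one, that ends at $s_j\le s$ contributes at
most $Ka\delta W(s_j)\le2Ka\Dt\,W(s_j)$. If the next vertical segment has
length $\Dt$ and lies in $[0,s]$, then $\Dt\,W(s_j)$ is bounded by the
integral of $W\,d\tau'$ over that segment. This leaves at most two
segments. In both cases we conclude that
\[
  \norm{w(s)}_{k,m-1}\le K\cE+Ka\delta W(s)
  +K\int_0^s\Big(a+\frac1\eps e^{-c\tau'/\eps}\Big)W(s')\,d\tau' .
\]
Insert this in \eqref{eq:up}, absorb $Ka\delta W(s)$, and apply
Gronwall's inequality.
\end{proof}

We turn to the splitting approximation. It is nonnegative, and the
difference $R=f_\Dt-\bar f$ satisfies $R(0)=0$ and
\begin{equation}\label{eq:R}
\begin{aligned}
  dR=AR\,dt&+\frac1\eps\big(2Q(\bar f,R)+Q(R,R)\big)d\tau\\
  &-\Xi\,dt+AI\,dt+\frac2\eps Q\big(M(t)-M(0),I\big)d\tau .
\end{aligned}
\end{equation}
In the second line we take $q_1=-\Xi$ and put the other two terms in $q$.
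By Lemma \ref{lem:layer} and \eqref{eq:int}, these sources have
$\cE\le K\delta$ for all $k,m$.

Let $\alpha>0$ be a constant to be chosen, and make the bootstrap
assumption
\begin{equation}\label{eq:bootass}
  \norm{R(s)}_{2,0}\le\alpha\delta,\qquad 0\le s\le s_1 .
\end{equation}
Since $\bar f$ has density $\rho(t)$, the density of $f_\Dt$ is then
positive for small $\delta$. By Lemma \ref{lem:layer}, $f_\Dt$ is
therefore continuous with values in $X^\infty$ to the end of every
segment that begins in $[0,s_1]$.

We apply Lemma \ref{lem:stab} three times. First take $k=2$ and
$p=Q(R,R)$. By \eqref{eq:bil},
$\norm p_{2,j}\le K\alpha\delta\norm R_{2,j+1}$. Hence
$\norm R_{2,m}\le K_\alpha\delta$ for each $m$, if $\delta$ is small.
Next take any $k\ge2$ and the same $p$. Now
\[
  \norm p_{k,j}\le K\norm R_{2,j+1}\norm R_{k,j+1}
  \le K_\alpha\delta\norm R_{k,j+1},
\]
and so
\begin{equation}\label{eq:high}
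  \norm R_{k,m}\le K_\alpha\delta .
\end{equation}
Finally take $k=2$, $m=m_0+1$ and $p=0$, and regard $Q(R,R)$ as the
microscopic source $q_2$. By \eqref{eq:high},
$\norm{q_2}_{3,m}\le K_\alpha\delta^2$. Thus
\[
  \norm R_{2,0}\le K_0\delta+K_\alpha\delta^2,
\]
where $K_0$ does not depend on $\alpha$. With $\alpha=4K_0$ and
$K_\alpha\delta\le K_0$, the right-hand side is at most $\alpha\delta/2$.
Lemma \ref{lem:boot}, applied segment by segment, shows that
\eqref{eq:bootass} holds on the whole staircase, and hence so does
\eqref{eq:high}. We have obtained the following.

\begin{lemma}\label{lem:apriori}
On each of the four staircases, $f_\Dt=\bar f+\Oh(\delta)$.
\end{lemma}

This also produces the exact solution. Fix a small $\eps$, and take a
Godunov staircase with $\Dt=T/n\le\eps$. The function
$g_\Dt=\Phi_A(-r)f_\Dt$ is constant on horizontal segments, so it is a
function of $\tau$ alone. By Lemma \ref{lem:apriori},
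$g_\Dt=\bar f(\tau,\tau)+\Oh(\eps)$, and
\[
  \partial_\tau g_\Dt=Ag_\Dt+\Phi_A(-r)B(\Phi_A(r)g_\Dt)
  =Ag_\Dt+B(g_\Dt)+\Oh(\Dt/\eps).
\]
Apply Lemma \ref{lem:stab} on the diagonal to $w=g_\Dt-g_{\Dt'}$, with
$p=Q(g_\Dt+g_{\Dt'}-2\bar f,w)$. It gives $w=\Oh((\Dt+\Dt')/\eps)$. As
$\Dt\to0$, the functions $g_\Dt$ therefore converge in
$C([0,T];X^{k,m})$ to a nonnegative solution $f$ of \eqref{eq:boltz},
with
\begin{equation}\label{eq:exact}
  f(t)=M(t)+I(t/\eps)+\Oh(\eps).
\end{equation}
This solution is unique in $C([0,T];X^{3,m_0+2})$. Indeed, if another
solution agrees with $f$ up to some time, then by continuity it stays
within $K\eps$ of $\bar f$ in $X^{2,m_0+2}$ a little longer, and Lemma
\ref{lem:stab} applies to the difference with $\cE=0$.

We can now estimate the error. By \eqref{eq:exact},
\begin{equation}\label{eq:Bf}
  B(f)=\frac1\eps Q(f+M,f-M)=\Oh\Big(1+\frac1\eps e^{-ct/\eps}\Big).
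\end{equation}
Also $V=f(\tau)+\Oh(\Dt)=\bar f(t,\tau)+\Oh(\delta)$. Hence \eqref{eq:w}
has the form required in Lemma \ref{lem:stab}, with
$p=Q(f_\Dt+V-2\bar f,w)$ and $a\le K$. Split the forcing term
\eqref{eq:F} as
\begin{equation}\label{eq:F12}
  F=F_1+\frac1\eps F_2,\qquad F_1=(\Phi_A(r)-1)B(f),\quad
  F_2=Q(f,f)-Q(V,V),
\end{equation}
where $f=f(\tau)$. By \eqref{eq:Bf}, $\int\norm{F_1}_{k,m}d\tau\le K\Dt$.
The term $F_2$ is microscopic and $\Oh(\Dt)$. Thus $\cE\le K\Dt$, and
\begin{equation}\label{eq:first}
  w=\Oh(\Dt)
\end{equation}
along the whole staircase. This proves our first theorem.

\begin{theorem}\label{thm:godunov}
Assume {\rm(\textbf H)}, and let $k,m\ge0$. There are positive constants
$\delta_0$ and $K$, depending only on $f_0$, $T$, $k$ and $m$, with the
following property. If $\eps+\Dt\le\delta_0$, then \eqref{eq:boltz} has a
nonnegative solution $f\in C([0,T];X^{k,m})$, unique in
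$C([0,T];X^{3,m_0+2})$, and each of the four splitting methods satisfies
\[
  \norm{f^n-f(t_n)}_{k,m}\le K\Dt,\qquad t_n\le T .
\]
\end{theorem}

\section{Strang splitting}\label{sec:strang}

We now consider either of the two Strang staircases. On each full
vertical segment $r$ decreases from $\Dt/2$ to $-\Dt/2$. Thus, on the
vertical segments, $r$ is the restriction of a $\Dt$-periodic sawtooth
function $r(\tau)$ with mean zero. The horizontal segments lie at its
jumps. The primitive $\psi(\tau)=\int_0^\tau r(\tau')\,d\tau'$ is
periodic, and
\[
  d\psi=r\,d\tau,\qquad \abs\psi\le\Dt^2/8,\qquad \psi(t_n)=0 .
\]
This expresses the cancellation between the two half steps.

\subsection{The rate of convergence}

Let $\Gamma(\tau)=[A,B](f(\tau))$. Taylor expansion of \eqref{eq:F} in
$r$ gives
\[
  F=r\Gamma+\Oh(\Dt^2/\eps).
\]
The expression $\eps\Gamma$ is quadratic in $f$, and $f_t=Af+B(f)$. By
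\eqref{eq:Bf}, therefore,
\[
  \Gamma=\Oh(1/\eps),\qquad
  \int_0^T\norm{\Gamma_\tau}_{k,m}d\tau\le K/\eps .
\]
By \eqref{eq:w}, the function $\tilde w=w+\psi\Gamma$ satisfies
$\tilde w(0)=0$ and
\begin{align*}
  d\tilde w=A\tilde w\,dt&+\frac1\eps Q(f_\Dt+V,\tilde w)\,d\tau
  -\frac1\eps Q(f_\Dt+V,\psi\Gamma)\,d\tau\\
  &-\psi A\Gamma\,dt+(\psi\Gamma_\tau+r\Gamma-F)\,d\tau .
\end{align*}
Take $q_2=-Q(f_\Dt+V,\psi\Gamma)$ and put the second line in $q$. Then
Lemma \ref{lem:stab} applies with $\cE\le K\Dt^2/\eps$, and
$w=\Oh(\Dt^2/\eps)$. Since $\min\{\Dt,\Dt^2/\eps\}\le2\eta$, this and
\eqref{eq:first} show that
\begin{equation}\label{eq:weta}
  w=\Oh(\eta)
\end{equation}
along the whole staircase. In particular, the following holds.

\begin{theorem}\label{thm:strang}
In the setting of Theorem \ref{thm:godunov}, and for a possibly smaller
$\delta_0$, both Strang splittings satisfy
\[
  \norm{f^n-f(t_n)}_{k,m}\le K\frac{\Dt^2}{\eps+\Dt},\qquad t_n\le T .
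\]
\end{theorem}

\subsection{Viscosity and heat conduction}

From now on $f_0=M(0)$ is a local Maxwellian, so that $I=0$ and
$\bar f=M$. Our aim is to determine $w$ up to
$\Oh(\Dt^2)=\Oh(\delta\eta)$. We first need better control of the time
derivative of the exact solution.

\begin{lemma}\label{lem:time}
The function $R=f-M$ satisfies $R=\Oh(\eps)$ and
$R_t=\Oh(\eps+e^{-ct/\eps})$.
\end{lemma}

\begin{proof}
The first bound is \eqref{eq:exact}. We have
$R_t=AR+\frac1\eps(LR+Q(R,R))-\Xi$, and so $R_t(0)=-\Xi(0)$. Let
$y=e^{tL(0)/\eps}\Xi(0)$, which is $\Oh(e^{-ct/\eps})$ by Lemma
\ref{lem:S}. Then $g=R_t+y$ vanishes at $t=0$, and
\begin{align*}
  g_t=Ag&+\frac1\eps\big(Lg+2Q(R,g)\big)-Ay-\frac1\eps(L(t)-L(0))y\\
  &-\Xi_t+\frac2\eps\big(Q(M_t,R)-Q(R,y)\big).
\end{align*}
The last two terms of the first line have time integrals $\Oh(\eps)$. The
second line is microscopic and $\Oh(1)$. Lemma \ref{lem:stab} on the
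diagonal, with $p=2Q(R,g)$, gives $g=\Oh(\eps)$.
\end{proof}

Since $LM_t=0$, we have $\eps[A,B](M)=-LAM=L\Xi$. Hence
\[
  \Gamma=\frac1\eps L(\tau)\Xi(\tau)+\Gamma_1(\tau),
\]
where $\eps\Gamma_1$ is a sum of bilinear terms in $(M,R)$ and $(R,R)$.
By Lemma \ref{lem:time},
\begin{equation}\label{eq:G1}
  \Gamma_1=\Oh(1),\qquad
  \int_0^T\norm{\partial_\tau\Gamma_1}_{k,m}d\tau\le K .
\end{equation}

Let us call a source term \emph{negligible} if it can be written as
$q\,ds+q_1dt+q_2\,d\tau/\eps$, as in Lemma \ref{lem:stab}, with
$\cE\le K\Dt^2$. We now have $B(f)=\Oh(1)$, so in \eqref{eq:F12}
\[
  F_1=rAB(f)+\Oh(\Dt^2).
\]
The three functions
\[
  F_2+2rQ(f,Af),\qquad r\big(L(\tau)\Xi(\tau)-L(t)\Xi(t)\big),\qquad
  Q(f_\Dt+V-2M(t),w)
\]
are microscopic and $\Oh(\Dt^2)$; for the last one we use
\eqref{eq:weta}. Thus \eqref{eq:w} becomes
\begin{equation}\label{eq:wlin}
  dw=Aw\,dt+\frac1\eps L(t)\big(w-r\Xi(t)\big)d\tau-r\Gamma_1\,d\tau
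  +\text{negligible terms}.
\end{equation}

The middle term has the form met in \eqref{eq:zode}. For fixed $t$, the
microscopic periodic solution of $\eps z_\tau=L(t)(z-r(\tau)\Xi(t))$ is
\[
  z(t,\tau)=-\frac1\eps\int_{-\infty}^\tau e^{(\tau-\tau')L(t)/\eps}\,
  r(\tau')L(t)\Xi(t)\,d\tau' .
\]
Lemma \ref{lem:S} gives $z=\Oh(\Dt)$. Integrating by parts with
$r\,d\tau'=d\psi$ gives $z=\Oh(\Dt^2/\eps)$. The difference quotients of
$z$ in $t$ solve equations of the same type, and in the limit
\[
  \eps(z_t)_\tau=Lz_t-r\,(L\Xi)_t+2Q(M_t,z).
\]
Both sources are microscopic. The first is estimated in the same way as
before, and the second by Lemma \ref{lem:S}. Therefore
\begin{equation}\label{eq:z}
  z=\Oh(\eta),\qquad z_t=\Oh(\eta).
\end{equation}
By Section \ref{sub:ode} and the spectral theorem, on the horizontal
segments $z$ equals
\begin{equation}\label{eq:z0}
  z_0(t)=-\sqrt M\,\Lambda(\cL)\frac{\Xi}{\sqrt M}.
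\end{equation}
Here $\Lambda(\cL)$ acts on the range of $P^\perp$, where $\cL\ge c$ by
\eqref{eq:gap}.

Let $\cU$ solve the linearized Euler equations
\begin{equation}\label{eq:U0}
  \cU_t+\Div\big(\cF'(U)\cU\big)=U[Az_0],\qquad \cU(0)=0 .
\end{equation}
This is a symmetrizable hyperbolic system with smooth coefficients
\cite{Majda}, so $\cU$ and $\cU_t$ are bounded by $K\eta$ in every $H^k$.
Set $G=\cM'(U)\cU$. Then $LG=0$ and $U[G]=\cU$. By \eqref{eq:U0}, the
function $G_t-AG-Az_0$ is microscopic, and it is $\Oh(\eta)$. To match
the initial value, let $y=e^{\tau L(0)/\eps}z(0,0)$. This function is
microscopic and $\Oh(\eta e^{-c\tau/\eps})$.

Now define
\[
  \hat w=w-z-G+y+\psi\Gamma_1 .
\]
Then $\hat w(0)=0$. Since $z=z_0$ wherever $dt\ne0$, equation
\eqref{eq:wlin} gives, up to negligible terms,
\begin{align*}
  d\hat w-A\hat w\,dt-\frac1\eps L\hat w\,d\tau
  ={}&-\big(z_t+G_t-AG-Az_0\big)dt\\
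  &-Ay\,dt-\frac1\eps\big(L(t)-L(0)\big)y\,d\tau\\
  &+\psi\,\partial_\tau\Gamma_1\,d\tau-\psi A\Gamma_1\,dt
  -\frac1\eps\psi L\Gamma_1\,d\tau .
\end{align*}
All three lines are negligible. The first is a microscopic source $q_1$
of size $\eta$, and $\delta\eta=\Dt^2$. The second has integral
$\Oh(\delta\eta)$ by \eqref{eq:int}. For the third we use \eqref{eq:G1},
taking $q_2=-\psi L\Gamma_1$. Lemma \ref{lem:stab} with $p=0$ yields
$\hat w=\Oh(\Dt^2)$. At $(t_n,t_n)$ we have $\psi=0$, while $z$ and $y$
are microscopic. Consequently
\begin{equation}\label{eq:expansion}
  \norm{U[f^n]-U[f(t_n)]-\cU(t_n)}_{H^k}\le K\Dt^2 .
\end{equation}

Next we compute the source in \eqref{eq:U0}. Let
$\zeta=(v-u)/\sqrt\theta$ and
\[
  \mathsf a=\zeta\otimes\zeta-\tfrac13\abs\zeta^2\mathrm{Id},\quad
  \mathsf b=\tfrac12(\abs\zeta^2-5)\zeta,\quad
  \Sigma=\nabla u+(\nabla u)^T-\tfrac23(\Div u)\,\mathrm{Id}.
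\]
Eliminating the time derivatives in $\Xi$ by means of the Euler equations
gives the familiar identity
\begin{equation}\label{eq:Xi}
  \Xi=M\big(\mathsf a:\nabla u+\theta^{-1/2}\,\mathsf b\cdot
  \nabla\theta\big).
\end{equation}
Define, with inner products in $L^2(dv)$,
\begin{equation}\label{eq:coeff}
\begin{aligned}
  \tilde\mu&=\theta\big(\Lambda(\cL)(\mathsf a_{12}\sqrt M),\,
  \mathsf a_{12}\sqrt M\big),\\
  \tilde\lambda&=\theta\big(\Lambda(\cL)(\mathsf b_1\sqrt M),\,
  \mathsf b_1\sqrt M\big).
\end{aligned}
\end{equation}
By \eqref{eq:Lambdabd}, both coefficients lie between $c\eta$ and
$K\eta$. The operator $\Lambda(\cL)$ commutes with rotations and
reflections of $\zeta$. Hence \eqref{eq:z0} and \eqref{eq:Xi} give
\[
  \theta\int\mathsf a\,z_0\,dv=-\tilde\mu\,\Sigma,\qquad
  \theta^{3/2}\int\mathsf b\,z_0\,dv=-\tilde\lambda\nabla\theta .
\]
These are the stress and the heat flux of the microscopic function $z_0$.
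Thus \eqref{eq:U0} reads
\begin{equation}\label{eq:U}
  \cU_t+\Div\big(\cF'(U)\cU\big)
  =\Div\big(0,\ \tilde\mu\Sigma,\ \tilde\mu\Sigma u
  +\tilde\lambda\nabla\theta\big),\qquad \cU(0)=0 .
\end{equation}
The right-hand side is the dissipative part of the Navier--Stokes--Fourier
system with viscosity $\tilde\mu$ and heat conductivity $\tilde\lambda$.

Finally we bound $\cU$ from below by computing the excess entropy
production. The functions $\log M$, $\partial_t\log M$ and $G/M$ are
linear combinations of $1$, $v$ and $\abs v^2$. Therefore they integrate
to zero against any microscopic function. Since $G_t-AG-Az_0$, $\Xi$ and
$z_0$ are microscopic, integration by parts gives
\begin{align*}
  \frac d{dt}\iint G\log M\,dv\,dx
  &=\iint\Big(G\,\frac\Xi M+(Az_0)\log M\Big)dv\,dx
  =\iint z_0\,\frac\Xi M\,dv\,dx\\
  &=-\int\Big(\frac{\tilde\mu}{2\theta}\abs\Sigma^2
  +\frac{\tilde\lambda}{\theta^2}\abs{\nabla\theta}^2\Big)dx .
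\end{align*}
As $\abs{\iint G\log M\,dv\,dx}\le K\norm\cU_{L^2}$, it follows that
\[
  \norm{\cU(t)}_{L^2}\ge c\,\eta\,\mathcal D(t),\qquad
  \mathcal D(t)=\int_0^t\!\!\int\big(\abs\Sigma^2
  +\abs{\nabla\theta}^2\big)dx\,dt' .
\]
The remainder in \eqref{eq:expansion} is $K\delta\eta$. It is smaller
than half of this lower bound when $\mathcal D(t_n)$ is bounded away from
zero and $\delta$ is small. Together with Theorem \ref{thm:strang}, this
completes the proof of the main result.

\begin{theorem}\label{thm:main}
Assume {\rm(\textbf H)}, let $f_0$ be a local Maxwellian, and let
$k\ge0$. Let $\cU$ solve \eqref{eq:U}, with the coefficients given by
\eqref{eq:Lambda} and \eqref{eq:coeff}. If $\eps+\Dt$ is sufficiently
small, then both Strang splittings satisfy
\[
  \norm{U[f^n]-U[f(t_n)]-\cU(t_n)}_{H^k}\le K\Dt^2,\qquad t_n\le T,
\]
where $K$ and the smallness threshold depend only on $f_0$, $T$ and $k$.

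Suppose in addition that $\Sigma$ and $\nabla\theta$ do not both vanish
identically on $[0,t_*]\times\T^3$, where $0<t_*\le T$. Then, with $c>0$
and the threshold depending also on $t_*$,
\[
  c\,\frac{\Dt^2}{\eps+\Dt}\le\norm{U[f^n]-U[f(t_n)]}_{L^2}
  \le K\frac{\Dt^2}{\eps+\Dt},\qquad t_*\le t_n\le T .
\]
\end{theorem}

\begin{remark}
The stress autocorrelation function is
\[
  C(t)=\theta\big(e^{-t\cL/\eps}(\mathsf a_{12}\sqrt M),\,
  \mathsf a_{12}\sqrt M\big),
\]
and the Chapman--Enskog viscosity is $\mu=\int_0^\infty C\,dt$. By
\eqref{eq:Lambda}, $\mu+\tilde\mu$ is exactly the trapezoidal sum in
\eqref{eq:GK}. The same holds for the heat conductivity. As
$\Dt/\eps\to0$ we have $\Lambda(\ell)\sim\ell\Dt^2/(12\eps)$, so the
relative error $\tilde\mu/\mu$ is of order $(\Dt/\eps)^2$, in agreement
with \cite{Hadji,GW}. As $\Dt/\eps\to\infty$ we have
$\tilde\mu\sim\frac12\rho\theta\Dt$ and
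$\tilde\lambda\sim\frac54\rho\theta\Dt$, which accounts for the loss of
one order.
\end{remark}

\begin{remark}
The function $\cU$ is determined by the Euler flow and the two
coefficients \eqref{eq:coeff}. By Theorem \ref{thm:main}, the corrected
fields $U[f^n]-\cU(t_n)$ approximate those of the Boltzmann solution to
second order, uniformly in the Knudsen number.
\end{remark}

\end{document}
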